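\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp Bounds and Stability for\\ Independent Sets of the Birkhoff Graph}
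\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Birkhoff graph $\cB_n$ joins two permutations of $\{1,\dots,n\}$ when their quotient is a single cycle. We prove that its independence number satisfies
\[
\alpha(\cB_n)=O\Bigl(n!\,4^{-n}\,n^{\frac14\log_2 n+\frac34+\frac12\log_2\pi}\Bigr).
\]
This matches the construction of Coregliano and Jeronimo up to a \emph{constant factor} when $n$ is a power of $2$, and up to a polynomial factor for every $n$. The chromatic number is determined to the same accuracy. The best published upper bound was $O(n!/1.97^n)$. Our bound comes from a structure theorem: an independent set of this order of magnitude lies almost entirely in two cosets of nearly balanced Young subgroups. It also raises the lower bound on the alphabet size of maximally recoverable grid codes to the limit of what the Birkhoff graph can give.
\end{abstract}

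\section{Introduction}

The doubly stochastic $n\times n$ matrices form a polytope whose vertices, by Birkhoff's theorem, are the permutation matrices. Two vertices $\sigma,\tau$ span an edge exactly when $\tau^{-1}\sigma$ has one nontrivial cycle~\cite{BS}. The resulting graph on $S_n$ is the \emph{Birkhoff graph} $\cB_n$.

Kane, Lovett and Rao~\cite{KLR} related this graph to coding theory. A maximally recoverable code for the grid topology $T_{n\times n}(1,1,1)$ gives a labeling of the edges of $K_{n,n}$ by field elements in which no simple cycle has alternating sum zero~\cite{GHK}. Adding up the labels of a perfect matching then colors $\cB_n$ properly, so the field has at least $\chi(\cB_n)\ge n!/\alpha(\cB_n)$ elements. See~\cite{BDG,BG} for recent accounts.

Kane, Lovett and Rao proved that $\alpha(\cB_n)=O(n!/2^{n/2})$, and that $\alpha(\cB_n)\ge n!/4^n$ when $n$ is a power of $2$. Coregliano and Jeronimo improved both bounds.

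\begin{theorem}[\cite{CJ}]\label{thm:CJ}
We have $\alpha(\cB_n)=O(n!/1.97^n)$ and
\[
\chi(\cB_n)\le\prod_{i=0}^{\lceil\log_2 n\rceil}\binom{\lceil n/2^i\rceil}{\lceil n/2^{i+1}\rceil}.
\]
If $n$ is a power of $2$, then $\chi(\cB_n)\le\frac2n\prod_{i=1}^{\log_2 n}\binom{2^i}{2^{i-1}}$.
\end{theorem}

They conjectured that $1.97$ can be replaced by $2-o(1)$. Huang, Li, Swartz and Sze~\cite{HLSS} later improved the lower bound on $\alpha(\cB_n)$ when $n$ is not a power of $2$.

We show that the construction in Theorem~\ref{thm:CJ} is optimal, including its subexponential factors. For real $x\ge1$, put
\[
G(x)=4^x\,x^{-\frac14\log_2x-\frac34-\frac12\log_2\pi}.
\]

\begin{theorem}\label{thm:main}
We have $\alpha(\cB_n)=O(n!/G(n))$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $n$ is a power of $2$, then
\[
\alpha(\cB_n)=\Theta\Bigl(\frac{n!}{G(n)}\Bigr)\qquad\text{and}\qquad\chi(\cB_n)=\Theta(G(n)).
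\]
For all $n$, we have $\alpha(\cB_n)=n!\,4^{-n}n^{\frac14\log_2n+O(1)}$ and $\chi(\cB_n)=4^nn^{-\frac14\log_2n+O(1)}$.
\end{corollary}

In particular, the conjecture of~\cite{CJ} holds, and maximally recoverable codes for $T_{n\times n}(1,1,1)$ need fields of size $\Omega(G(n))$.

The proof also describes the large independent sets. A \emph{Young coset} is a set $\{\sigma\in S_n:\sigma(S)=T\}$ with $|S|=|T|$. We call it \emph{$\eps$-balanced} if $\bigl||S|-n/2\bigr|\le\eps n$.

\begin{theorem}[Stability]\label{thm:stab}
Let $\eps>0$ and let $n$ be sufficiently large. If $A$ is independent in $\cB_n$ and $|A|\ge\eps\,n!/G(n)$, then two $\eps$-balanced Young cosets together contain at least $(1-\eps)|A|$ members of $A$.
\end{theorem}

Two cosets are needed, since the independent set of~\cite{CJ} for powers of $2$ is divided evenly between two of them.

Some questions remain open. We do not compute the constant in Theorem~\ref{thm:main}, and for general $n$ a polynomial gap is left. For codes, the smallest known field has size $8^n$~\cite{KLR}. Corollary~\ref{cor:main} shows that a lower bound above $4^n$ cannot come from the chromatic number of $\cB_n$.

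Section~\ref{sec:strategy} outlines the proof and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ext} contains the representation theoretic estimates, which Section~\ref{sec:structure} turns into a structure theorem. Theorems~\ref{thm:main} and~\ref{thm:stab} are proved in Section~\ref{sec:upper}, and Corollary~\ref{cor:main} in Section~\ref{sec:constr}.

\section{Proof Strategy}\label{sec:strategy}

As in~\cite{KLR,CJ}, we may restrict attention to pseudorandom independent sets. These are sets in which no matching with $k$ edges is more than $C^k$ times as frequent as in $S_n$. The number of pairs that differ by an $n$-cycle is an alternating sum over the hook representations, whose role in detecting Hamiltonian cycles goes back to Raz and Spieker~\cite{RS}. The estimates of~\cite{KLR,CJ} control this sum only for $C<2$. We need $C=4$ and beyond, where there is a real obstruction: a Young coset with $|S|=n/2$ is pseudorandom with $C=4$, yet no two of its members differ by an $n$-cycle.

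The first step shows that, for every constant $C$, Young cosets are the only obstruction. We realize hooks as exterior powers. The signs in the exterior algebra force every spread-out vector to have small operator norm when it is written as a matrix across a random bipartition of $[n]$. A moment computation converts this into bounds on all but boundedly many terms of the sum. The remaining terms add up to an average of positive determinants.

This step only produces a coset holding an $e^{-o(n)}$ fraction of the set. That loss is far too large for Theorem~\ref{thm:main}, because the recursion has $\log_2n$ levels and the product of the losses must stay bounded. We therefore have to show that the set occupies essentially two cosets, with error $O(1/n)$.

The second step finds edges between two different cosets, unless they are nearly opposite, as $\{\sigma(S)=T\}$ and $\{\sigma(S)=[n]\setminus T\}$ are. If the cosets differ in only a few vertices, the main term of the count is itself of order $1/n$. We prove an error bound proportional to the main term. Parity obstructions are removed by letting the two permutations share up to two edges.

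The third step deals with the possibility that the members of different cosets contain different forced edges. We enlarge the two sets of forced edges until they can be contracted, without closing a cycle and without erasing the difference between the cosets.

Finally, the part of an independent set inside a coset is bounded in terms of an independent set of about half the degree. This gives the recursion solved by $G$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$. We put $\vol(m,r)=\sum_{i\le r}\binom mi$, which is at most $(em/r)^r$ for $0<r\le m$. For $k\le m/2$ we have
\begin{equation}\label{eq:binom}
\binom mk\ge2^k\qquad\text{and}\qquad\binom mk\ge\frac{4^k}{m+1},
\end{equation}
and $4^k/\binom mk$ is exponentially small in $m$ when $k/m$ stays away from $0$ and $1/2$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\ip MN=\tr(M^\top N)$.

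Statements involving $o(\cdot)$ concern sequences of objects indexed by an infinite set of values of $n$. Parameters such as $C$, $b$ and $\eps$ are fixed along the sequence.

We identify $\sigma\in S_n$ with its permutation matrix, and with the perfect matching $\{(i,\sigma(i))\}$ between the left and right vertices of $K_{n,n}$. Two permutations are adjacent exactly when their symmetric difference is one cycle. Suppose that all members of an independent set contain a matching $X$. Deleting the vertices of $X$ then leaves an independent set of $\cB_{n-|X|}$. If the members all had the same sign, they still do.

\subsection{Representations of the Symmetric Group}

The exterior algebra $\Lambda\RR^n$ has an orthonormal basis $(e_S)_{S\subseteq[n]}$. Let $\rho$ be the action of $S_n$ on it. Thus $\rho(\sigma)e_S=\pm e_{\sigma(S)}$, where the sign is that of the order pattern of $\sigma$ on $S$. For a signed measure $\mu$ on $S_n$ we put $\widehat\mu=\sum_\sigma\mu(\sigma)\rho(\sigma)$, and $\widehat\mu|_E$ denotes its restriction to a subspace $E$.

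Let $V\subseteq\RR^n$ be the space of vectors with sum zero. For $0\le k\le n-1$, the space $\Lambda^kV$ is the irreducible representation of shape $(n-k,1^k)$, and $\Lambda^{n-1-k}V\cong\Lambda^kV\otimes\sgn$; see~\cite{FH}. The determinant of $I-\pi$ on $V$ equals $n$ if $\pi$ is an $n$-cycle and $0$ otherwise. Hence, for independent $\sigma\sim\mu$ and $\tau\sim\nu$,
\begin{equation}\label{eq:count}
n\Pr[\tau^{-1}\sigma\text{ is an $n$-cycle}]=\EE\det\bigl((I-\tau^{\top}\sigma)|_V\bigr)=\sum_{k=0}^{n-1}(-1)^k\ip{\widehat\nu|_{\Lambda^kV}}{\widehat\mu|_{\Lambda^kV}}.
\end{equation}

\subsection{Pseudorandomness and Young Cosets}

For a probability measure $\mu$ on $S_n$ and a matching $X$, let $\mu[X]$ be the probability that $\sigma\supseteq X$.

\begin{definition}
Let $C\ge2$. We call $\mu$ \emph{$C$-pseudorandom} if $\mu[X]\le C^{|X|}/(n)_{|X|}$ for all $X$. We call $\mu$ \emph{critical} if $\mu[X]\le e^{o(n)}4^{|X|}/(n)_{|X|}$ uniformly in $X$.
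\end{definition}

The first notion is that of~\cite{KLR,CJ}, and is also known as globalness~\cite{KL}. It implies
\begin{equation}\label{eq:pr}
\mu(\sigma)\le\frac{C^n}{n!}\qquad\text{and}\qquad\Pr[\sigma(S)=T]\le\frac{C^{|S|}}{\binom n{|S|}}.
\end{equation}
A critical measure stays critical after conditioning on an event of probability $e^{-o(n)}$. It satisfies the second bound in~\eqref{eq:pr} with $e^{o(n)}4^{|S|}$ in the numerator. Applying this to $S$ or its complement gives the following fact for critical $\mu$:
\begin{equation}\label{eq:bal}
\text{if $\Pr[\sigma(S)=T]\ge e^{-o(n)}$ and $|S|/n$ stays away from $0$ and $1$, then $|S|=n/2+o(n)$.}
\end{equation}

\begin{definition}
A \emph{split} is a map $f$ from the $2n$ vertices of $K_{n,n}$ to $\{\pm1\}$ whose level sets $L_\pm$ on the left and $R_\pm$ on the right satisfy $|L_+|=|R_+|$. It is \emph{balanced} if $|L_+|=n/2+o(n)$. An edge \emph{respects} $f$ if its ends have the same value. The permutations all of whose edges respect $f$ form a Young coset $\cY_f$. A \emph{class} of $\cY_f$ is one of the four cosets of $\Alt(L_+)\times\Alt(L_-)$ in it.
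\end{definition}

\section{Exterior Powers of Pseudorandom Measures}\label{sec:ext}

\subsection{Flat Matrices}

In this subsection $q$ is a positive even integer, $\|\cdot\|_q$ is the $L^q$ norm for the uniform measure on $S_m$, and $\Gamma=(m+1)^{2^q/q}$. For fixed $q$, the factor $\Gamma$ is polynomial in $m$.

\begin{lemma}\label{lem:moment}
Every matrix $M$ on $\Lambda\RR^m$ satisfies $\|\ip M\rho\|_q\le\Gamma\|M\|$.
\end{lemma}

\begin{proof}
We have $\EE\ip M{\rho(\sigma)}^q=\ip{M^{\otimes q}}\Pi\le\|M\|^q\operatorname{rank}\Pi$, where $\Pi$ is the orthogonal projection onto the invariants of $\rho^{\otimes q}$. The rank is at most the number of orbits of $S_m$ on $q$-tuples of subsets of $[m]$. An orbit is determined by the sizes of the $2^q$ cells of the Venn diagram.
\end{proof}

The next proof averages over a random bipartition, as in the product test of Harrow and Montanaro~\cite{HM}. The gain comes from the signs of the exterior algebra.

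\begin{lemma}\label{lem:ent}
For unit vectors $u,v\in\Lambda\RR^m$,
\[
\|\ip u{\rho v}\|_q\le\Gamma\Bigl(\sqrt2\sum_{S,S'}v_S^2v_{S'}^2\,2^{-|S\sd S'|/2}\Bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
For $I\subseteq[m]$, write $v=\sum M_{A,B}\,e_A\wedge e_B$ with $A\subseteq I$ and $B\subseteq[m]\setminus I$. Then $M_{A,B}=\omega(A,B)v_{A\cup B}$, where $\omega(A,B)=(-1)^{|\{(a,b)\in A\times B:\,a>b\}|}$. The function $\omega$ is multiplicative in each argument with respect to symmetric difference. Therefore
\[
\|M\|^4\le\tr\bigl((MM^\top)^2\bigr)=\sum_{S,S'}\omega(E,D\setminus E)\,v_Sv_{S'}v_{S\sd E}v_{S'\sd E},
\]
where $D=S\sd S'$ and $E=D\cap I$.

Choose $I$ uniformly at random, and group the terms by $D$ and $Z=S\cap S'$. With $w_F=v_{Z\cup F}v_{Z\cup(D\setminus F)}$, the expected contribution of a group is
\[
2^{-|D|}\sum_{E,F\subseteq D}\omega(E,D\setminus E)\,w_Fw_{F\sd E}.
\]
This is the quadratic form of a convolution operator on $\mathbb F_2^D$. Now $\omega(\cdot,D)$ is a character, and
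\[
\omega(E,D\setminus E)=\omega(E,D)(-1)^{\binom{|E|}2}=\omega(E,D)\operatorname{Re}\bigl((1-i)i^{|E|}\bigr).
\]
So each eigenvalue is the real part of a product $(1-i)\prod_{a\in D}\frac{1\pm i}2$, and has absolute value at most $\sqrt2\cdot2^{-|D|/2}$. It follows that for some $I$,
\[
\|M\|^4\le\sqrt2\sum_{S,S'}v_S^2v_{S'}^2\,2^{-|S\sd S'|/2}.
\]

Fix this $I$. Write a uniform permutation as $\sigma_0\sigma_1$, where $\sigma_0\in S_m$ and the permutation $\sigma_1$ of $I$ are uniform and independent. Fix $\sigma_0$, and let $N$ be the matrix of $\rho(\sigma_0)^\top u$, formed in the same way as $M$. Then $\|N\|\le1$ and $\ip u{\rho(\sigma_0\sigma_1)v}=\ip{NM^\top}{\rho_I(\sigma_1)}$, where $\rho_I$ is the action on $\Lambda\RR^I$. Apply Lemma~\ref{lem:moment} to $\sigma_1$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $r>0$, and let $U$ be a matrix on $\Lambda\RR^m$ with $\|Ue_S\|^2\le2^{-r}/\vol(m,r)$ for all $S$. Then
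\[
\|\ip U\rho\|_q\le2\Gamma\,2^{-r/16}\bigl(1+\|U\|_F^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta=2^{-r/16}$ and take a singular value decomposition $U=\sum_js_ju_jv_j^\top$. By Lemma~\ref{lem:moment}, the terms with $s_j\le\theta$ together contribute at most $\Gamma\theta$.

If $s_j>\theta$, then $v=v_j=U^\top u_j/s_j$ satisfies $v_S^2\le\theta^{-2}2^{-r}/\vol(m,r)$ for all $S$. Separating the pairs with $|S\sd S'|\le r$, we get
\[
\sum_{S,S'}v_S^2v_{S'}^2\,2^{-|S\sd S'|/2}\le2^{-r/2}+\theta^{-2}2^{-r}\le2\cdot2^{-r/2}.
\]
Lemma~\ref{lem:ent} gives $\|\ip{u_j}{\rho v_j}\|_q\le2\Gamma\theta^2$. These $s_j$ sum to at most $\|U\|_F^2/\theta$.
\end{proof}

\subsection{High Levels}

\begin{proposition}\label{prop:high}
Fix $\gamma>0$ and let $\mu$ be $C$-pseudorandom. Let $\cL$ be a family of sets such that $\Pr[\sigma(S)=T]\le2^{-\gamma n}$ for all $S\in\cL$ and all $T$. Then $\sum_{S\in\cL}\|\widehat\mu e_S\|^2=o(1)$.
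\end{proposition}

\begin{proof}
Let $U$ agree with $\widehat\mu$ in the columns indexed by $\cL$ and vanish elsewhere. Each column has squared norm at most $2^{-\gamma n}$. So Lemma~\ref{lem:flat} applies with $r=\delta n$ for some $\delta=\delta(\gamma)>0$. By~\eqref{eq:pr},
\[
\|U\|_F^2=\EE_\mu\ip U{\rho(\sigma)}\le C^{n/q}\|\ip U\rho\|_q\le2\Gamma C^{n/q}2^{-\delta n/16}\bigl(1+\|U\|_F^2\bigr).
\]
For a large fixed $q$, the factor in front of the last parenthesis tends to $0$.
\end{proof}

\subsection{Middle Levels}

\begin{proposition}\label{prop:mid}
For every $C$ there are integers $M\ge4$ and $k_0$ such that every $C$-pseudorandom $\mu$ satisfies
\[
\|\widehat\mu|_{\Lambda^k\RR^n}\|_F^2\le2^{-k/100}\qquad\text{for }k_0\le k\le n/M.
\]
\end{proposition}

\begin{proof}
Let $U=\widehat\mu|_{\Lambda^k\RR^n}$, $y=\|U\|_F^2$ and $m=Mk$. For $m$-sets $I,J$, let $U^{IJ}$ be $\binom nk/\binom mk$ times the submatrix of $U$ with columns $S\subseteq I$ and rows $T\subseteq J$. Identify $I$ and $J$ with $[m]$ in increasing order. For a uniformly random $m$-set $I$,
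\[
y=\EE_\mu\ip U{\rho(\sigma)}=\EE_I\EE_\mu\ip{U^{I,\sigma(I)}}{\rho(\sigma|_I)}.
\]
By~\eqref{eq:pr}, the columns of $U^{IJ}$ have squared norm at most $C^{2k}/\binom mk\le(C^2/M)^k$. If $M\ge4eC^4$, then Lemma~\ref{lem:flat} applies with $r=k/2$.

Let $p_{IJ}=\Pr[\sigma(I)=J]$ and $p=1/\binom nm$. Each bijection from $I$ to $J$ has probability at most $C^mp/m!$. By H\"older's inequality, the permutations with $\sigma(I)=J$ contribute at most $p_{IJ}^{1-1/q}(C^mp)^{1/q}\|\ip{U^{IJ}}\rho\|_q$. Hence
\begin{equation}\label{eq:sub}
y\le2\Gamma C^{m/q}2^{-k/32}\;\EE_I\sum_J(p_{IJ}+p)\bigl(1+\|U^{IJ}\|_F^2\bigr).
\end{equation}

To bound the last expression, fix $k$-sets $S,T$ and let $j=|\sigma(S)\cap T|$. Then
\[
\Pr[S\subseteq I,\ T\subseteq\sigma(I)]\le\Bigl(\frac mn\Bigr)^{2k}\EE\Bigl(\frac nm\Bigr)^j,
\]
and pseudorandomness gives
\[
\EE\Bigl(\frac nm\Bigr)^j\le\sum_{i\le k}\Bigl(\frac nm\Bigr)^i\EE\binom ji\le\sum_{i\le k}\Bigl(\frac nm\Bigr)^i\binom ki^2\frac{i!\,C^i}{(n)_i}\le e^{2Ck/M}.
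\]
Also $(m/n)^k\binom nk/\binom mk\le m^k/(m)_k\le e^{k/M}$. Together these give $\EE_I\sum_Jp_{IJ}\|U^{IJ}\|_F^2\le e^{4Ck/M}y$. The same computation for the uniform measure gives this bound with $p$ in place of $p_{IJ}$.

So~\eqref{eq:sub} yields $y\le4\Gamma C^{Mk/q}e^{4Ck/M}2^{-k/32}(1+y)$. Choose $M$ and then $q$ so that $e^{4C/M}$ and $C^{M/q}$ are both at most $2^{1/200}$. Since $\Gamma$ is polynomial in $k$, the coefficient of $1+y$ is at most $\frac12\cdot2^{-k/100}$ for all large $k$.
\end{proof}

\subsection{Low Levels}

On bounded levels, a pseudorandom measure behaves like a mixture of product measures. We prove this by conditioning on random edges, following the pinning argument of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}.

\begin{proposition}\label{prop:low}
Let $\mu$ be $C$-pseudorandom. There is a random $n\times n$ matrix $P$ with the following properties.
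\begin{enumerate}
\item[(i)] For every fixed $k$, we have $\|\widehat\mu|_{\Lambda^k\RR^n}-\EE\Lambda^kP\|_F=o(1)$.
\item[(ii)] Uniformly over the values of $P$, its entries lie in $[0,2C/n]$ and sum to $n-o(n)$, and $P\le\EE[\sigma\mid\cE]$ entrywise for some event $\cE$ with $\mu(\cE)\ge e^{-o(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $k$ and a small $\eps>0$. By a diagonal argument, it suffices to achieve~(ii) together with squared error $O_{C,k}(\eps)+o(1)$ on all levels up to $k$.

Draw $\sigma\sim\mu$, and then draw independent uniform edges $z_1,z_2,\dots$ of $\sigma$. Put $\delta_t=2\log n-H(z_{t+1}\mid z_1,\dots,z_t)$, where $H$ is entropy. These numbers are nonnegative and nondecreasing. For fixed $t$, the first $t$ edges are distinct with probability $1-O(1/n)$, and each sequence of distinct edges has probability at most $(1+o(1))(C/n^2)^t$. Hence $\delta_0+\dots+\delta_{t-1}\le t\log C+o(1)$. Taking $t=2T$ shows that $\delta_T\le3\log C$ for each fixed $T$ and all large $n$. If $T$ is large enough in terms of $C,k,\eps$, then some $t\le T$ satisfies $\delta_{t+k}-\delta_t\le\eps^2/k$.

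Given $z_1,\dots,z_t$, let $\cE$ be the event that $\sigma$ contains these edges, and let $Q=\EE[\sigma\mid\cE]$. Each later edge has conditional law $Q/n$. The relative entropy of $(z_{t+1},\dots,z_{t+k})$ with respect to $(Q/n)^{\otimes k}$ has average $\sum_{i<k}(\delta_{t+i}-\delta_t)\le\eps^2$. By Pinsker's inequality, the law of $k$ edges is within $2\eps$ of $\EE(Q/n)^{\otimes k}$ in $\ell_1$.

With probability at least $1-\eps-o(1)$, the edges $z_1,\dots,z_t$ are distinct and $\mu(\cE)\ge\eps n^{-t}$. Fix such an outcome. Let $F$ be the set of positions where $Q>2C/n$, and let $\eta=\frac1n\sum_FQ\ge2C|F|/n^2$. By Jensen's inequality, the next $r$ edges all lie in $F$ with probability at least $\eta^r$. By pseudorandomness, for fixed $r$ this probability is at most
\[
(1+o(1))\frac{C^t}\eps\Bigl(\frac{C|F|}{n^2}\Bigr)^r+o(1)\le\frac{C^t}\eps\Bigl(\frac\eta2\Bigr)^r+o(1),
\]
where the additive term accounts for repeated edges. Choosing $r$ with $C^T2^{-r}<\eps/2$ gives $\eta=o(1)$. Let $P$ be $Q$ with the entries in $F$ set to zero, conditioned on these outcomes. Then~(ii) holds.

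For $j\le k$, restrict the law of $j$ edges to sequences of distinct edges. It differs from $\EE(P/n)^{\otimes j}$ by $O(\eps)+o(1)$ in $\ell_1$ and by $O((2C/n^2)^j)$ in $\ell_\infty$. Multiply by $n^j$. We find that $\EE P^{\otimes j}$ is within squared Frobenius distance $O_{C,k}(\eps)+o(1)$ of the matrix $\EE\sigma^{\otimes j}$ restricted to tuples of distinct indices. Compressing both matrices to the antisymmetric tensors proves the claim.
\end{proof}

\section{Structure of Independent Sets}\label{sec:structure}

\subsection{Dichotomy: Young Cosets vs Long Cycles}

\begin{proposition}\label{prop:dich}
For every $C$ there is $\eps_0>0$ with the following property. Let $n$ be odd, and let $\mu$ be a $C$-pseudorandom measure whose support is independent and consists of permutations of one sign. Then there are $S,T$ with $\eps_0n\le|S|\le(1-\eps_0)n$ and $\Pr[\sigma(S)=T]\ge e^{-o(n)}$.
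\end{proposition}

\begin{proof}
Let $M$ be as in Proposition~\ref{prop:mid}, let $\beta=6\sqrt C$, and let $\eps_0=\min\{1/M,1/(4\beta^2)\}$. Suppose the conclusion fails. Then, along a subsequence, all these probabilities are at most $2^{-\gamma n}$ for some fixed $\gamma>0$.

Let $x_k=\|\widehat\mu|_{\Lambda^kV}\|_F^2$. Since all permutations have one sign, $x_k=x_{n-1-k}$. Since $n$ is odd, \eqref{eq:count} and Proposition~\ref{prop:high} give
\[
0=\sum_k(-1)^kx_k=2\sum_{k\le n/M}(-1)^kx_k+o(1).
\]
Take $P$ from Proposition~\ref{prop:low}, let $P_0$ be its compression to $V$, and let $P_0'$ be an independent copy of $P_0$. Put $Z=P_0^\top P_0'$. Then $x_k=\EE\tr\Lambda^kZ+o(1)$ for fixed $k$. As $\|P\|_F^2\le2C$, the matrix $Z$ has trace norm at most $2C$, and so $|\tr\Lambda^kZ|\le(2C)^k/k!$. Proposition~\ref{prop:mid} and dominated convergence now give
\begin{equation}\label{eq:det}
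\EE\det(I-Z)=o(1).
\end{equation}
We show that $\|P_0\|\le1-\delta$ for a fixed $\delta>0$. The eigenvalues $\lambda$ of $Z$ then satisfy $|\lambda|\le1-\delta$ and $\sum|\lambda|\le2C$. Hence $\det(I-Z)\ge\prod(1-|\lambda|)\ge e^{-2C/\delta}$, contradicting~\eqref{eq:det}.

We use the threshold rounding from the proof of Cheeger's inequality. Suppose that $P_0v=su$ and $P_0^\top u=sv$, where $s>1-\delta>1/2$ and the vectors $u,v\in V$ have mean square $1$. By Cauchy--Schwarz, the entries of $Pv$ and $P^\top u$ have absolute value at most $\sqrt{2C}$. So those of $u$ and $v$ have absolute value at most $\beta$. With $\cE$ as in Proposition~\ref{prop:low}, we obtain
\[
\EE\Bigl[\frac1n\sum_i(u_{\sigma(i)}-v_i)^2\Bigm|\cE\Bigr]=2-2s+o(1)\le3\delta.
\]
Put $S_\theta=\{i:v_i>\theta\}$ and $T_\theta=\{i:u_i>\theta\}$. The positive and negative parts of $v$ both have mean at least $1/(2\beta)$. Thus $\eps_0n\le|S_\theta|\le(1-\eps_0)n$ for all $\theta\in[0,1/(4\beta)]$. Averaging over this interval gives a $\theta$ with
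\[
\EE\bigl[\,|\sigma(S_\theta)\sd T_\theta|\bigm|\cE\bigr]\le4\beta\sqrt{3\delta}\,n.
\]
By Markov's inequality, some $T$ has $\Pr[\sigma(S_\theta)=T]\ge e^{-o(n)}/\vol(n,8\beta\sqrt{3\delta}\,n)$. For small $\delta$ this exceeds $2^{-\gamma n}$, a contradiction.
\end{proof}

\subsection{Edges Between Two Cosets}

A critical measure on a Young coset is so dense that it looks uniform in the representations we need. Write $\overline\sigma_f$ for the average of the permutation matrices in $\cY_f$.

\begin{lemma}\label{lem:marg}
Let $f$ be balanced and let $\mu$ be a critical measure on $\cY_f$. Then the entries of $\EE\sigma-\overline\sigma_f$ have absolute values summing to $o(n)$.
\end{lemma}

\begin{proof}
Let $m=|L_+|$. Each bijection from $L_+$ to $R_+$ has probability at most $e^{o(n)}4^m/(n)_m=e^{o(n)}/m!$. Fix $F\subseteq L_+\times R_+$ and $\delta>0$. The number of edges of a bijection that lie in $F$ changes by at most $2$ under a transposition. By Maurey's concentration inequality~\cite{Mau}, for a uniform bijection this number deviates from $|F|/m$ by more than $\delta n$ with probability $e^{-\Omega_\delta(n)}$. The same is therefore true under $\mu$, uniformly in $F$. The argument for $L_-$ is identical.
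\end{proof}

\begin{lemma}\label{lem:close}
Let $f$ be balanced, let $\mu$ be a critical $C$-pseudorandom measure on one class of $\cY_f$, and let $\mu_0$ be the uniform measure on that class. Then
\[
\|(\widehat\mu-\widehat\mu_0)|_{\Lambda V}\|_F=o(1)\qquad\text{and}\qquad\|\widehat\mu_0|_{\Lambda V}\|_F^2=8.
\]
\end{lemma}

\begin{proof}
Let $m_\pm=|L_\pm|$, and let $V_\pm$ be the space of vectors with sum zero supported on $L_\pm$. Then $V$ is the orthogonal sum of $V_+$, $V_-$ and a line, and all members of $\cY_f$ act on that line in the same way. So $\Lambda V$ consists of two copies of each space $E_{kl}=\Lambda^kV_+\otimes\Lambda^lV_-$.

On the four spaces with $k\in\{0,m_+-1\}$ and $l\in\{0,m_--1\}$, the maps $\widehat\mu$ and $\widehat\mu_0$ agree and have norm $1$. On the others $\widehat\mu_0$ vanishes. Since $\mu$ lives on one class, $\|\widehat\mu|_{E_{kl}}\|_F$ is unchanged by $k\mapsto m_+-1-k$ and by $l\mapsto m_--1-l$. It remains to show that
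\[
\sum\|\widehat\mu|_{E_{kl}}\|_F^2=o(1),\qquad\text{summed over $k\le m_+/2$ and $l\le m_-/2$ with $k+l\ge1$.}
\]

Take $P$ from Proposition~\ref{prop:low}. Lemma~\ref{lem:marg}, applied to $\mu$ conditioned on $\cE$, shows that $P-\overline\sigma_f$ has entries whose absolute values sum to $o(n)$. These entries are $O(1/n)$, so $\|P-\overline\sigma_f\|_F=o(1)$. As $\overline\sigma_f$ vanishes on $V_+\oplus V_-$, each term with $k,l$ fixed is $o(1)$. By Proposition~\ref{prop:mid}, the terms with $k+l\le n/M$ therefore sum to $o(1)$.

Now let $k+l>n/M$, and by symmetry let $k\le l$. The space $E_{kl}$ lies in the span of the $e_S$ with $|S\cap L_+|=k$ and $|S\cap L_-|=l$. The event $\sigma(S)=T$ leaves at most $k!\,l!\,(m_--l)!$ possibilities for the restriction of $\sigma$ to $S\cup L_-$. By criticality and~\eqref{eq:binom},
\[
\Pr[\sigma(S)=T]\le\frac{e^{o(n)}4^{m_-+k}}{\binom n{m_+}\binom{m_+}k\binom{m_-}l}\le e^{o(n)}2^{-l}\le2^{-n/(3M)}.
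\]
Proposition~\ref{prop:high} bounds these terms.
\end{proof}

Let $f,f'$ be balanced splits, with level sets $L_\pm,R_\pm$ and $L'_\pm,R'_\pm$. Let $\xi,\eta\in V$ be the unit vectors obtained by centering and normalizing $f$ on the left and on the right. Define $\xi',\eta'$ from $f'$ in the same way, and put
\[
\Delta=1-\ip\xi{\xi'}\ip\eta{\eta'}.
\]
The uniform measure on $\cY_f$ acts on $\Lambda V$ as $\Lambda(\eta\xi^\top)$. By~\eqref{eq:count}, uniform members of $\cY_f$ and $\cY_{f'}$ therefore differ by an $n$-cycle with probability $\Delta/n$. Also
\begin{equation}\label{eq:Delta}
\Delta=2-\ip{\overline\sigma_{f'}}{\overline\sigma_f}=\sum_{i,j\in\{\pm\}}\frac{|L_{-i}\cap L'_j|\,|R_i\cap R'_j|}{|L_i|\,|L'_j|}.
\end{equation}
This can be as small as $\Theta(1/n)$, so we need errors that are proportional to $\Delta$.

\begin{lemma}\label{lem:rel}
For signed measures $\mu$ on $\cY_f$ and $\nu$ on $\cY_{f'}$,
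\[
\Bigl|\sum_{\sigma,\tau}\mu(\sigma)\nu(\tau)\det\bigl((I-\tau^\top\sigma)|_V\bigr)\Bigr|\le5\Delta\,\|\widehat\mu|_{\Lambda V}\|_F\,\|\widehat\nu|_{\Lambda V}\|_F.
\]
\end{lemma}

\begin{proof}
All operators in this proof act on $V$ or $\Lambda V$. Let $\phi$ be the angle between $\xi$ and $\xi'$, and let $\psi$ be the angle between $\eta$ and $\eta'$. Replacing $f'$ by $-f'$ if necessary, we may assume that $\phi+\psi\le\pi$. Then
\[
\Delta=\sin^2\frac{\phi+\psi}2+\sin^2\frac{\phi-\psi}2\ge\frac{(\phi+\psi)^2}{\pi^2}.
\]
Let $O_t$ and $O'_t$ be rotations by $t\phi$ and $t\psi$ in fixed planes, chosen so that $O_1\xi=\xi'$ and $O'_1\eta=\eta'$. For $\tau\in\cY_{f'}$ put $\tau_t=O'_{t-1}\tau O_{1-t}$. Then $\tau_1=\tau$ and $\tau_0\xi=\eta$.

For $\sigma\in\cY_f$, the function $\det(I-\tau_t^\top\sigma)$ is nonnegative for all real $t$, because $\tau_t^\top\sigma$ is orthogonal. It vanishes at $t=0$, because $\tau_0^\top\sigma$ fixes $\xi$. Hence its derivative vanishes there too. By linearity,
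\[
F(t)=\sum_{\sigma,\tau}\mu(\sigma)\nu(\tau)\det(I-\tau_t^\top\sigma)=\ip{\Lambda(O'_{t-1})\,\widehat\nu\,\Lambda(O_{1-t})}{J\widehat\mu}
\]
satisfies $F(0)=F'(0)=0$. Here $J$ acts on $\Lambda^kV$ as $(-1)^k$.

The group $\Lambda(O_t)$ is orthogonal with eigenvalues among $1$ and $e^{\pm it\phi}$, so its generator has norm at most $\phi$. Likewise the generator of $\Lambda(O'_t)$ has norm at most $\psi$. Thus $|F''|\le(\phi+\psi)^2\|\widehat\mu\|_F\|\widehat\nu\|_F$. Taylor's formula at $t=1$ finishes the proof, since $\pi^2/2<5$.
\end{proof}

\begin{proposition}\label{prop:cross}
Let $f\ne f'$ be balanced splits with $|L_i\cap L'_i|\ge n/100$ and $|R_i\cap R'_i|\ge n/100$ for both signs $i$. Let $\mu$ and $\nu$ be critical $C$-pseudorandom measures on $\cY_f$ and $\cY_{f'}$, and let $W$ be a set of $o(n)$ right vertices. For large $n$, there are adjacent $\sigma\in\operatorname{supp}\mu$ and $\tau\in\operatorname{supp}\nu$ with no common edge meeting $W$.
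\end{proposition}

\begin{proof}
After increasing $C$, we may condition $\mu$ and $\nu$ on their most likely classes $\cU$ and $\cU'$. Put $Z_i=(L_i\cap L'_i)\times(R_i\cap R'_i)$. Formula~\eqref{eq:Delta} shows that $\Delta>0$. It also shows that deleting the ends of an edge of $Z_i$ changes $\Delta$ by a factor $1+o(1)$.

We first decide which common edges to use. For $J\subseteq\{+,-\}$, let $\Omega_J$ be the set of adjacent pairs in $\cY_f\times\cY_{f'}$ whose common edges are exactly one edge of $Z_i$ for each $i\in J$. Summing over the $\Theta(n^4)$ choices of common edges, we see that $\Omega_{\{+,-\}}$ has density $\Theta(\Delta/n)$ in $\cY_f\times\cY_{f'}$. So it has density $\Omega(\Delta/n)$ in the product of some pair of classes. Two operations change the classes.
\begin{enumerate}
\item[(a)] Swap two vertices of $L_i\cap L'_i$ in both permutations. This preserves $\Omega_J$, and flips the signs of both $\sigma|_{L_i}$ and $\tau|_{L'_i}$.
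\item[(b)] If $(u,v)\in Z_i$ is a common edge, choose $u'\in L_i$ on the cycle and replace $\sigma$ by $\sigma\circ(u\ u')$. This merges the common edge into the cycle. It maps $\Omega_J$ to $\Omega_{J\setminus\{i\}}$ and flips only the sign of $\sigma|_{L_i}$. Each pair has at least $n/3$ images. Each image has at most $n$ preimages, because $u$ determines $v$ and $u'$.
\end{enumerate}
Use~(a) to reach $\cU'$, and then~(b) to reach $\cU$. We obtain a set $J$ such that $\Omega_J$ has density $\Omega(\Delta/n)$ in $\cU\times\cU'$.

All choices of the common edges $(z_i)_{i\in J}$ are equivalent under even permutations of the sets $L_i\cap L'_i$ and $R_i\cap R'_i$. There are $O(n^{2|J|})$ choices, and each lies in both permutations with probability $O(n^{-2|J|})$. So for every choice, uniform members of $\cU$ and $\cU'$ conditioned to contain these edges form a pair in $\Omega_J$ with probability $\Omega(\Delta/n)$.

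Now choose the edges $z_i$ one at a time. By Lemma~\ref{lem:marg}, some $z_i\in Z_i$ that avoids $W$ has probability at least $1/n$ under both measures. Condition both on containing it, and delete its ends. The new measures are critical and $C^2$-pseudorandom, and each lives on one class.

Let $\mu,\nu$ now denote the final measures on $S_N$, where $N=n-|J|$. Let $\mu_0,\nu_0$ be the uniform measures on their classes. We have just shown that the expression~\eqref{eq:count} is $\Omega(\Delta)$ for $\mu_0\times\nu_0$. Write
\[
\mu\times\nu-\mu_0\times\nu_0=(\mu-\mu_0)\times\nu+\mu_0\times(\nu-\nu_0).
\]
By Lemmas~\ref{lem:close} and~\ref{lem:rel}, passing to $\mu\times\nu$ changes~\eqref{eq:count} by $o(\Delta)$. So some pair in the supports differs by an $N$-cycle. Restoring the edges $z_i$ gives the required pair.
\end{proof}

\subsection{Reduction to Two Cosets}

Fix $b\ge1$ and $C\ge64$. Throughout this subsection, $A$ is an independent set whose uniform measure $\mu$ satisfies
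\begin{equation}\label{eq:hyp}
\mu[X]\le\frac{b\,4^{|X|}}{(n)_{|X|}}\qquad\text{for all matchings }X.
\end{equation}

A \emph{piece} is a pair $(F,X)$, where $F\subseteq A$ is nonempty and all its members contain the matching $X$. We call $X$ the \emph{core}. The \emph{weight} of the piece is $w=\mu(F)(n)_{|X|}$, which is at most $b\,4^{|X|}$. Its \emph{residual measure} is the uniform measure on $F$ after the vertices of $X$ are deleted. The piece is \emph{regular} if this measure is $C$-pseudorandom, and \emph{large} if $wC^{-|X|}\ge e^{-o(n)}$. By~\eqref{eq:hyp}, a large piece has $|X|=o(n)$ and a critical residual measure.

To \emph{extend} a piece by a matching $Y$, we keep the members that contain $Y$ and add $Y$ to the core. At any left vertex outside the core, extending by the most frequent edge does not decrease the weight. To \emph{regularize} a piece, we take the extension that maximizes $wC^{-|X|}$. The result is regular, and the weight gains a factor of at least $C$ for each added edge. This is the density increment of~\cite{KLR,CJ}, in the form used for spread approximations~\cite{KZ}.

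\begin{lemma}\label{lem:piece}
If $A'\subseteq A$ and $\mu(A')\ge e^{-o(n)}$, then there are a balanced split $f$ and a large regular piece $(F,X)$ with $F\subseteq A'\cap\cY_f$.
\end{lemma}

\begin{proof}
Regularize $(A',\varnothing)$. If $n-|X|$ is even, extend by one most frequent edge. Keep the members of the more frequent sign. The resulting piece is large, and its residual measure is $2C^2$-pseudorandom. By Proposition~\ref{prop:dich} and~\eqref{eq:bal}, a fraction $e^{-o(n)}$ of it respects a balanced split of the remaining vertices. Keep this fraction, give the vertices of the core the value $+1$, and regularize again.
\end{proof}

Call $\tau$ \emph{opposite} to $f$ if the average of $f(u)f(v)$ over the edges $(u,v)$ of $\tau$ is at most $-0.8$. For balanced splits $f,f'$, let $x$ and $y$ be the averages of $ff'$ over the left and the right vertices. If $\tau$ is drawn from a large piece inside $\cY_{f'}$, then Lemma~\ref{lem:marg} gives
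\begin{equation}\label{eq:xy}
\EE\,\frac1n\sum_{(u,v)\in\tau}f(u)f(v)=xy+o(1).
\end{equation}
Below, unions of two matchings are multigraphs, so a common edge counts as a cycle.

\begin{proposition}\label{prop:key}
Let $f$ be balanced, and let $(F,X)$ be a large regular piece with $F\subseteq\cY_f$. Let $A^*$ be the set of $\tau\in A$ such that
\begin{enumerate}
\item[(i)] $\tau$ is not opposite to $f$,
\item[(ii)] $X\cup\tau$ has no cycle, and
\item[(iii)] some component of $X\cup\tau$ is a path whose ends have different values of $f$.
\end{enumerate}
Then $\mu(A^*)\le1/n$ for large $n$.
\end{proposition}

\begin{proof}
Suppose not, and pass to a subsequence on which $\mu(A^*)>1/n$. Lemma~\ref{lem:piece} gives a balanced split $f'$ and a large regular piece $(F',X')$ with $F'\subseteq A^*\cap\cY_{f'}$. Replace $f'$ by $-f'$ if necessary, so that $x+y\ge0$. By~(i) and~\eqref{eq:xy} we have $xy\ge-0.8-o(1)$, which forces $x,y\ge-0.9$. Hence
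\begin{equation}\label{eq:overlap}
|L_i\cap L'_i|,\ |R_i\cap R'_i|\ge n/40-o(n)\qquad\text{for both signs }i.
\end{equation}
Let $D$ be the set of vertices where $f\ne f'$. After passing to a further subsequence, either $|D|=o(n)$ or $|D|=\Omega(n)$. We call these the near case and the far case.

\medskip\noindent\emph{Compatible matchings.}
Let $Y$ and $Y'$ be matchings that respect $f$ and $f'$ respectively. Give each vertex $v$ missed by $Y$ a \emph{$Y$-slot} of value $f(v)$. Give each vertex $v$ missed by $Y'$ a \emph{$Y'$-slot} of value $f'(v)$. Every path component of $Y\cup Y'$, including an isolated vertex, has exactly two slots. Call the path \emph{mixed} if their values differ. Call $Y$ and $Y'$ \emph{compatible} if $Y\cup Y'$ has no cycle and, in the near case, has a mixed path.

Adding an edge joins two slots of equal value, so it cannot create a mixed path where there was none. Thus compatibility passes to submatchings. By (ii) and~(iii), $X$ is compatible with every member of $F'$, and hence with $X'$.

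\medskip\noindent\emph{Claim.} Suppose that two regular pieces $(F,X)$ and $(F',X')$, inside $\cY_f$ and $\cY_{f'}$, have compatible cores of size $o(n)$. Then $X$ is compatible with at least half of the members of $F'$. The same holds with the pieces exchanged.

\medskip
To prove this, let $\tau\in F'$ be uniform. A cycle of $X\cup\tau$ consists of $j\ge1$ edges of $\tau\setminus X'$ that join $j$ paths of $X\cup X'$, each with two $X'$-slots. Such a path contains an edge of $X$, and has one end on each side. There are at most $|X|^j$ cyclic sequences of such paths, and each determines the $j$ edges. By regularity, a cycle appears with probability at most $\sum_{j\ge1}(2C|X|/n)^j=o(1)$.

In the near case, fix a mixed path of $X\cup X'$. It has at most two $X'$-slots. With probability $1-o(1)$, the edge of $\tau$ at each of them leads to a vertex that is neither in $D$ nor covered by $X$. The $X$-slot at that vertex has the same value as the slot it replaces. So the path extends to a mixed path of $X\cup\tau$, and the claim follows.

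\medskip\noindent\emph{Equalizing the cores.}
As long as $X$ and $X'$ cover different sets of left vertices, repeat the following step. Choose a left vertex covered by only one core, say by $X$. Discard the members of $F'$ that are not compatible with $X$. Extend $(F',X')$ by the most frequent edge at the chosen vertex, and regularize. The two pieces are again regular, and their cores are again compatible.

Let $g_0=o(n)$ be the initial total size of the cores. Suppose that $t$ steps have been made, and that regularization has added $g$ edges during them. Each step uses a different left vertex, which was first covered initially or by regularization. So $t\le g_0+g$. By the claim, each step loses a factor of at most $2$ in weight through discarding. The product of the two weights therefore lies between
\[
e^{-o(n)}C^g2^{-t}\qquad\text{and}\qquad b^24^{g_0+g+t}.
\]
This gives $C^g\le e^{o(n)}32^g$. As $C\ge64$, both $g$ and $t$ are bounded by a single function $o(n)$ throughout. In particular the claim applies at every step. The process ends with two large regular pieces whose cores are compatible and cover the same left vertices.

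\medskip\noindent\emph{Contracting the cores.}
Each component of $X\cup X'$ is now an isolated left vertex, or a path (possibly a single vertex) with both ends on the right. Each component has one $X$-slot and one $X'$-slot. Contract every path to a single right vertex, and let $W$ be the set of the $o(n)$ vertices that come from nontrivial paths.

The two residual measures become critical $C$-pseudorandom measures on $S_N$, where $N=n-|X|$. They respect the balanced splits given by the values of the $X$-slots and of the $X'$-slots. These splits are different: in the near case there is a mixed component, and in the far case most of $D$ is untouched. By~\eqref{eq:overlap}, Proposition~\ref{prop:cross} applies. It gives an adjacent pair with no common edge meeting $W$, so the cycle of this pair passes through all of $W$. Undoing the contraction gives a member of $F$ and a member of $F'$ whose symmetric difference is one cycle. This contradicts the independence of $A$.
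\end{proof}

\begin{proposition}\label{prop:two}
Let $b\ge1$ and $\eps>0$, and let $n$ be sufficiently large. Every independent set $A$ satisfying~\eqref{eq:hyp} has a partition $A=A_1\cup A_2$ such that, for each $i$, either $\mu(A_i)\le\eps$, or $\mu(A_i\setminus\cY)\le1/n$ for some $\eps$-balanced Young coset $\cY$.
\end{proposition}

\begin{proof}
It suffices to show that every sequence of such sets has a subsequence along which the conclusion holds. Put $C=\max\{64,16b/\eps\}$.

Let $A'\subseteq A$ have $\mu(A')\ge\eps$. Consider all pieces $(F,X)$ with $F\subseteq A'\cap\cY_f$ for some split $f$ with $0.4n\le|L_+|\le0.6n$. Choose one that maximizes $p=wC^{-|X|}$. It is regular by maximality, and large by Lemma~\ref{lem:piece}. Its split $f$ is balanced by~\eqref{eq:bal}. Let $A''$ consist of the members of $A'$ that are not opposite to $f$. We claim that for large $n$,
\begin{equation}\label{eq:alt}
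\mu(A'')\le\eps\qquad\text{or}\qquad\mu(A''\setminus\cY_f)\le1/n.
\end{equation}

If $X=\varnothing$, then $A''\setminus\cY_f\subseteq A^*$, and Proposition~\ref{prop:key} gives the second alternative. Suppose that $X\ne\varnothing$. By~\eqref{eq:hyp}, the permutations that form a cycle with $X$ have measure at most $\sum_{1\le j\le|X|}b(4|X|)^j/(n)_j=o(1)$. For every other $\tau\in A''\setminus A^*$, each path of $X\cup\tau$ has ends of equal value. Giving the whole path that value, we see that $\tau\in\cY_{f^*}$ for a split $f^*$ that is constant on each edge of $X$ and equals $f$ elsewhere. There are $2^{|X|}$ such splits. By maximality, each has $\mu(A'\cap\cY_{f^*})\le p\le b(4/C)^{|X|}$. Hence $\mu(A'')\le b(8/C)^{|X|}+o(1)\le\eps$, which proves~\eqref{eq:alt}.

Apply this with $A'=A$ to obtain a split $f_1$ and a set $A_1=A''$. Let $A_2=A\setminus A_1$. If $\mu(A_2)\le\eps$ we are done. Otherwise apply it with $A'=A_2$ to obtain a split $f_2$. It remains to check that no member of $A_2$ is opposite to $f_2$.

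Every member of $A_2$ is opposite to $f_1$, and $A_2$ contains a large piece inside $\cY_{f_2}$. So~\eqref{eq:xy} gives $xy\le-0.8+o(1)$ for the pair $f_1,f_2$. Thus $x$ and $y$ have opposite signs and absolute values at least $0.8-o(1)$. It follows that in any perfect matching, at least $0.8n-o(n)$ edges respect exactly one of $f_1$ and $f_2$. A member of $A_2$ has at most $0.1n$ edges that respect $f_1$, so it has at least $0.7n-o(n)$ edges that respect $f_2$. It is therefore not opposite to $f_2$.
\end{proof}

\section{Upper Bound and Stability}\label{sec:upper}

We use two properties of $G$, both immediate from its definition:
\begin{equation}\label{eq:G}
\frac{G(x)}{G(x')}\le4^{x-x'}\quad(1\le x'\le x),\qquad\qquad\frac{G(x)}{G(x/2)}=\frac{2^x}{\sqrt{2\pi x}}\quad(x\ge2).
\end{equation}

\begin{restated}
We have $\alpha(\cB_n)=O(n!/G(n))$.
\end{restated}

\begin{proof}
Let $\alpha^+(n)$ be the largest size of an independent set of $\cB_n$ whose members all have the same sign. Then $\alpha(\cB_n)\le2\alpha^+(n)$. Put
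\[
h(n)=\frac{\alpha^+(n)G(n)}{n!}\qquad\text{and}\qquad\overline h(x)=\max_{n\le x}h(n).
\]
We must show that $\overline h$ is bounded.

Suppose that $n$ is large and $h(n)>h(m)$ for all $m<n$. Let $A$ attain $\alpha^+(n)$, and let $\mu$ be its uniform measure. For a matching $X$ with $k<n$ edges, \eqref{eq:G} gives
\[
\mu[X]\le\frac{\alpha^+(n-k)}{\alpha^+(n)}\le\frac{G(n)}{G(n-k)\,(n)_k}\le\frac{4^k}{(n)_k}.
\]
The case $k=n$ follows from the case $k=n-1$. So~\eqref{eq:hyp} holds with $b=1$.

Let $\eps\le0.1$ be a small absolute constant. Let $\cY$ be an $\eps$-balanced Young coset whose larger part has size $m=n/2+d$. Fixing the restriction to the smaller part, we get
\[
\mu(\cY)\le\frac{(n-m)!\,\alpha^+(m)}{\alpha^+(n)}=\frac{h(m)}{h(n)}\cdot\frac{G(n)}{\binom nmG(m)}.
\]
By~\eqref{eq:G} and Stirling's formula,
\[
\frac{G(n)}{\binom nmG(m)}=\frac12\cdot4^{-d}\exp\Bigl(O\Bigl(\frac{1+d^2+d\log n}n\Bigr)\Bigr)\le\frac12+O\Bigl(\frac1n\Bigr),
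\]
provided $\eps$ is small enough. Thus $\mu(\cY)\le p$, where $p=(\frac12+O(\frac1n))\,\overline h(0.6n)/h(n)$. In particular $p\le\frac12+O(\frac1n)$.

Apply Proposition~\ref{prop:two}. Each of the two parts has measure at most $\max\{\eps,p+1/n\}$. Their measures add up to $1$, so $1\le2p+2/n$. That is,
\[
h(n)\le\bigl(1+O(1/n)\bigr)\,\overline h(0.6n).
\]
For large $x$, the maximum defining $\overline h(x)$ is first attained either at some $n\le0.6x$, or at some $n>0.6x$ to which this inequality applies. In both cases $\overline h(x)\le(1+O(1/x))\,\overline h(0.6x)$. The product of these factors along a geometric progression converges, so $\overline h$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\mu$ be the uniform measure on $A$. By Theorem~\ref{thm:main} and~\eqref{eq:G}, a matching $X$ with $k<n$ edges has
\[
\mu[X]\le\frac{\alpha(\cB_{n-k})}{|A|}\le O(1/\eps)\,\frac{4^k}{(n)_k}.
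\]
So~\eqref{eq:hyp} holds with $b=O(1/\eps)$. Apply Proposition~\ref{prop:two} with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Comparison with the Explicit Constructions}\label{sec:constr}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $\chi(\cB_n)\ge n!/\alpha(\cB_n)=\Omega(G(n))$. It remains to evaluate the upper bounds on $\chi(\cB_n)$ in Theorem~\ref{thm:CJ}.

Stirling's formula and~\eqref{eq:G} give $\frac12\binom{2^i}{2^{i-1}}=(1+O(2^{-i}))\,G(2^i)/G(2^{i-1})$. Hence, for $n=2^d$,
\[
\chi(\cB_n)\le2\prod_{i=1}^d\frac12\binom{2^i}{2^{i-1}}=O(G(n)).
\]

For general $n$, let $n_i=\lceil n/2^i\rceil$ for $0\le i\le\lceil\log_2n\rceil$. We have $\binom{n_i}{\lceil n_i/2\rceil}\le2^{n_i}/\sqrt{n_i}$, as well as $\sum_in_i\le2n+O(\log n)$ and $\prod_i\sqrt{n_i}\ge n^{\frac14\log_2n}$. Therefore $\chi(\cB_n)\le4^nn^{-\frac14\log_2n+O(1)}$.

In both cases the matching lower bound on $\alpha(\cB_n)$ follows from $\alpha(\cB_n)\ge n!/\chi(\cB_n)$.
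\end{proof}

\end{document}
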